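\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the probability of being synchronizable: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berlinkov showed that a uniformly random automaton with $n$ states and two letters is synchronizing with probability $1-\Theta(\frac1n)$. We give a short, self-contained proof, based on union bounds and the inequalities of Markov and Cauchy--Schwarz. The same proof works for every fixed number $k\ge 2$ of letters and gives $1-\Theta(\frac{1}{n^{k-1}})$, the rate that Berlinkov predicted.

\smallskip\noindent
\textbf{Keywords:} synchronizing automata, random automata, random mappings
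\end{abstract}

\section{Synchronizing automata}
\label{sec:intro}

An \emph{automaton} $\A$ consists of a finite set of states $Q$, a finite alphabet $\Sigma$, and a \emph{transition} $q\mapsto q.x\in Q$ for each state $q$ and each letter $x$. Words act on states letter by letter, from left to right. If some word sends all states to a single state, then $\A$ is \emph{synchronizing} (or \emph{synchronizable}) and the word is a \emph{reset word}. Much of the interest in such automata comes from \v{C}ern\'y's conjecture that, with $n$ states, a shortest reset word never has more than $(n-1)^2$ letters. The surveys~\cite{Volkov,Szykula} describe this problem and the theory around it.

Cameron~\cite{Cameron} conjectured that a random binary automaton is synchronizing with probability tending to $1$. Berlinkov~\cite{Berlinkov} proved this with the exact rate $1-\Theta(\frac1n)$, and predicted the rate $1-\Theta(\frac{1}{n^{k-1}})$ for $k$ letters. His proof builds on stable pairs and on Trahtman's solution of the Road Colouring Problem. It also needs a separate theorem on the highest branches of a random mapping, a large deviation bound for the number of cycles, and a case analysis of pairs of cycles. In this paper we prove both the theorem and the prediction without any of these tools.

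There are other proofs of Cameron's conjecture, which provide short reset words but weaker bounds on the probability. Nicaud~\cite{Nicaud} obtained reset words of length $O(n\log^3 n)$, and Chapuy and Perarnau~\cite{CP} reduced the length to $O(\sqrt n\log n)$. The simplest proof known to us, and the closest to ours, is due to Martinsson~\cite[Section~4]{Martinsson}. He colours the transitions red and blue at random, and uses the second moment method to show that most pairs of states can be merged along blue transitions. He then explores the images of a given pair and uses red transitions to reach one of those pairs. The exceptional pairs are handled by Markov's inequality and the absence of closed sets of logarithmic size. The conclusion holds with probability $1-o(1)$, the error terms in the proof being of order $1/\log n$. Recently, Cheng~\cite{Cheng} pointed out that synchronization of typical binary automata without small closed sets also follows from spectral estimates for the random walk on pairs, obtained there by moment and concentration arguments in the study of a learning problem.

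From Martinsson we take the exploration of pairs, the exposure of transitions in two rounds, and the idea of combining Markov's inequality with a bound on closed sets. The main change is that we need neither the colouring nor the second moment. Instead, we merge pairs by the single word $ba^n$. The device of collapsing the states by a power of $a$ and then using the randomness of $b$ goes back to Nicaud~\cite{Nicaud}. Placed after the exploration, it takes a few lines and fails with probability smaller than any power of $n$. This yields an unconditional bound $O(n^{-k})$ on the probability that a fixed pair cannot be merged. Applying Markov's inequality at a linear threshold, rather than a logarithmic one, then gives the exact rate.

\section{The probability of being synchronizable}
\label{sec:main}

Fix an alphabet $\Sigma$ of size $k\geq2$ and two distinct letters $a,b\in\Sigma$. Let $\A$ be uniformly distributed among the $n^{kn}$ automata over $\Sigma$ with state set $Q=\{1,\dots,n\}$. Equivalently, the $kn$ states $q.x$ are independent and uniform in $Q$. We assume throughout that $n$ is sufficiently large, and implied constants depend only on $k$.

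\begin{theorem}
\label{th:main}
For each fixed $k\ge2$, the automaton $\A$ is synchronizing with probability $1-\Theta(\frac{1}{n^{k-1}})$. In particular, for two letters this probability is $1-\Theta(\frac1n)$.
\end{theorem}

We shall use the principle of deferred decisions in the following form.

\begin{remark}
\label{rem:deferred}
Suppose that transitions are revealed one at a time, and that the values found so far determine whether to stop and which transition to reveal next. Then, conditionally on any history of this process, the unrevealed transitions are independent and uniform in $Q$. Indeed, a given history occurs exactly when the transitions listed in it take the listed values.
\end{remark}

\section{Isolated States and the Upper Bound}
\label{sec:upper}

The upper bound on the probability of being synchronizing is the easy half of the theorem. For completeness we include the argument of~\cite{Berlinkov}, written for $k$ letters.

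\begin{lemma}
\label{lem:isolated}
With probability $\Omega(n^{1-k})$, the automaton $\A$ is not synchronizing.
\end{lemma}

\begin{proof}
For $p\in Q$, let $E_p$ be the event that, for every letter $x$, we have $p.x=p$ and $q.x\notin\{p,q\}$ for all $q\ne p$. On $E_p$, every word fixes $p$ and sends no other state to $p$, so $\A$ is not synchronizing. The events $E_p$ are disjoint, because on $E_p$ the only state with a loop is $p$. Their union therefore has probability
\[
n\cdot n^{-k}\Bigl(1-\frac2n\Bigr)^{k(n-1)}=\bigl(e^{-2k}+o(1)\bigr)\,n^{1-k}. \qedhere
\]
\end{proof}

\section{The Lower Bound}
\label{sec:lower}

A word $w$ \emph{merges} a pair of distinct states $\{p,q\}$ if $p.w=q.w$. A pair that no word merges is a \emph{deadlock}. A set $S\subseteq Q$ is \emph{closed} if $S.x\subseteq S$ for every letter $x$.

In Subsection~\ref{sub:closed} we use closed sets to reduce the theorem to a bound on the probability that one fixed pair is a deadlock. In Subsection~\ref{sub:cyclic} we show that the word $a^n$ has a small image, so that it merges a random pair with probability at least $n^{-0.6}$. In Subsection~\ref{sub:search} we lead the fixed pair to at least $n^{0.8}/2$ disjoint pairs without revealing the transitions out of them. The letter $b$ turns these into independent random pairs, and in Subsection~\ref{sub:merge} we conclude that $a^n$ merges one of them.

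\subsection{Closed Sets and Deadlocks}
\label{sub:closed}

Closed sets of a random automaton are well known to be large (see~\cite{Berlinkov} and the references there). A union bound gives all that we need.

\begin{lemma}
\label{lem:closed}
The probability that $\A$ has a non-empty closed set of size at most $n/3$ is $O(n^{1-k})$.
\end{lemma}

\begin{proof}
A given set of size $s$ is closed with probability $(s/n)^{ks}$. We have $\binom ns\le(en/s)^s$, and $e(s/n)^{k-1}\le e/3<1$ for $s\le n/3$. Hence the probability in question is at most
\[
\sum_{1\le s\le n/3}\Bigl(e\Bigl(\frac sn\Bigr)^{k-1}\Bigr)^{s}
\le \frac{e}{n^{k-1}}\sum_{s\ge1}s^{k-1}\Bigl(\frac e3\Bigr)^{s-1}=O(n^{1-k}). \qedhere
\]
\end{proof}

Let $\delta$ be the probability that a fixed pair is a deadlock. By symmetry, it is the same for all pairs.

\begin{lemma}
\label{lem:reduction}
The probability that $\A$ is not synchronizing is at most $3n\delta+O(n^{1-k})$.
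\end{lemma}

\begin{proof}
Let $D$ be the set of states that belong to some deadlock. Every letter maps a deadlock to a deadlock, so $D$ is closed. If $\A$ is not synchronizing, then $D\ne\emptyset$: for a word $w$ minimizing $|Q.w|$, the set $Q.w$ has at least two states, and any two of them form a deadlock.

By Lemma~\ref{lem:closed}, $\Pr(0<|D|\le n/3)=O(n^{1-k})$. Each state lies in $D$ with probability at most $n\delta$, so $\mathrm{E}|D|\le n^2\delta$. Markov's inequality now gives $\Pr(|D|>n/3)\le 3n\delta$.
\end{proof}

Our task is thus to prove that $\delta=O(n^{-k})$.

\subsection{The Cyclic States of One Letter}
\label{sub:cyclic}

The next lemma is the classical birthday bound for the cyclic points of a random mapping.

\begin{lemma}
\label{lem:cyclic}
$\Pr\bigl(|Q.a^n|>n^{0.6}\bigr)\le n\exp(-n^{0.2}/4)$.
\end{lemma}

\begin{proof}
The chain $Q\supseteq Q.a\supseteq Q.a^2\supseteq\cdots$ becomes constant within $n$ steps, so $a$ permutes $Q.a^n$. For $s\geq2$, the probability that $a$ permutes some set of size $s$ is at most
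\[
\binom ns\frac{s!}{n^s}=\prod_{i=0}^{s-1}\Bigl(1-\frac in\Bigr)\le\exp\Bigl(-\frac{s(s-1)}{2n}\Bigr)\le\exp\Bigl(-\frac{s^2}{4n}\Bigr).
\]
Summing over $n^{0.6}<s\le n$ proves the lemma.
\end{proof}

\subsection{Searching for Fresh Pairs}
\label{sub:search}

Fix distinct states $p,q$ and put $m=\lceil n^{0.8}\rceil$. The following search is a variant of the exploration in~\cite{Martinsson}. It reveals transitions one at a time. At any moment, a state is \emph{seen} if it is $p$, $q$, or the target of a transition already revealed.

The search keeps a queue of pairs, which initially contains only $(p,q)$. One \emph{step} removes the first pair $(u,v)$ from the queue and makes the following \emph{trial} for each letter $x$, in a fixed order.
\begin{quote}
Reveal $u.x$ and then $v.x$. If each of these two states was unseen just before it was revealed, append $(u.x,v.x)$ to the queue. Otherwise the trial is \emph{wasted}.
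\end{quote}
If, after step $t\le m$, the queue contains fewer than $t/2$ pairs, the search stops and \emph{fails}. In particular, it never starts a step with an empty queue. If it completes $m$ steps without failing, it stops and \emph{succeeds}.

Every appended pair consists of two distinct new states, and we reveal transitions only out of pairs that have left the queue. Hence the following properties hold at all times.
\begin{enumerate}
\item[(i)] Each pair in the queue equals $(p.w,q.w)$ for some word $w$.
\item[(ii)] The states in the queue are all distinct, and no transition out of any of them has been revealed.
\end{enumerate}

\begin{lemma}
\label{lem:search}
The search fails with probability $O(n^{-k})$.
\end{lemma}

\begin{proof}
Fix $1\le t\le m$. Suppose that the search fails after step $t$, having wasted $z$ of its $kt$ trials. The queue then contains $1-t+kt-z$ pairs, and this number is at most $(t-1)/2$. Since $k\ge2$,
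\[
z\ \ge\ k+(k-1)(t-1)-\frac{t-1}{2}\ \ge\ k+\frac{t-1}{2}.
\]

During the first $t$ steps at most $2+2kt\le3kt$ states are seen. By (ii) and Remark~\ref{rem:deferred}, each trial in these steps is wasted with probability at most $6kt/n<1$, conditionally on the history before it. So, for a given set $J\subseteq\{1,\dots,kt\}$, the probability that all trials with numbers in $J$ are made and wasted is at most $(6kt/n)^{|J|}$. There are at most $2^{kt}$ sets $J$ with $|J|\ge k+(t-1)/2$. Thus the search fails after step $t$ with probability at most
\[
2^{kt}\Bigl(\frac{6kt}{n}\Bigr)^{k+(t-1)/2}
=\Bigl(\frac{12kt}{n}\Bigr)^{k}\Bigl(2^k\sqrt{\frac{6kt}{n}}\,\Bigr)^{t-1}
\le\Bigl(\frac{12k}{n}\Bigr)^{k}\frac{t^k}{2^{t-1}},
\]
where we used that $2^k\sqrt{6km/n}\le1/2$ for large $n$. The lemma follows because $\sum_{t\ge1}t^k/2^{t-1}$ converges.
\end{proof}

\subsection{Merging a Fixed Pair}
\label{sub:merge}

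\begin{lemma}
\label{lem:pair}
$\delta=O(n^{-k})$.
\end{lemma}

\begin{proof}
Run the search from $(p,q)$, and then reveal all remaining transitions by the letter $a$. The resulting history determines the map $a$, and hence the number $r=|Q.a^n|$. Call the history \emph{good} if the search succeeded and $r\le n^{0.6}$. By Lemmas~\ref{lem:cyclic} and~\ref{lem:search} and the union bound, the history is good with probability $1-O(n^{-k})$.

Condition on any one good history. Let $(u_1,v_1),\dots,(u_\ell,v_\ell)$ be the pairs left in the queue, so that $\ell\ge n^{0.8}/2$. By (ii), these $2\ell$ states are distinct and their transitions by $b$ are still unrevealed. By Remark~\ref{rem:deferred}, the $2\ell$ states $u_i.b$, $v_i.b$ are independent and uniform in $Q$.

Let $n_1,\dots,n_r$ be the sizes of the non-empty fibres of the map $a^n$; their sum is $n$. The $\ell$ events $u_i.ba^n=v_i.ba^n$ are independent, and by the Cauchy--Schwarz inequality each has probability
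\[
\sum_{j=1}^r\Bigl(\frac{n_j}{n}\Bigr)^2\ \ge\ \frac1r\ \ge\ n^{-0.6}.
\]
If one of them occurs, then by (i) some word merges $\{p,q\}$. So the conditional probability that $\{p,q\}$ is a deadlock is at most $(1-n^{-0.6})^{\ell}\le\exp(-n^{0.2}/2)$. Averaging over all histories, we obtain
\[
\delta\le O(n^{-k})+\exp(-n^{0.2}/2)=O(n^{-k}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The probability that $\A$ is not synchronizing is $O(n^{1-k})$ by Lemmas~\ref{lem:reduction} and~\ref{lem:pair}, and it is $\Omega(n^{1-k})$ by Lemma~\ref{lem:isolated}.
\end{proof}

\section{Conclusions}

The proof shows where the exponent $k-1$ comes from. A fixed pair is a deadlock with probability $O(n^{-k})$, which is the cost of wasting all $k$ trials in the first step of the search. There are fewer than $n^2$ pairs, but we lose only a factor of order $n$, because in the absence of small closed sets one deadlock forces linearly many.

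We have not determined the constant in $\Theta(n^{1-k})$. Nor does our argument replace the algorithmic part of~\cite{Berlinkov}: the test for synchronization in linear expected time given there relies on the structural conditions of the original proof.

\end{document}
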